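\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\hh}{\mathbb H}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}
\title[Density of Resonances over Moduli Space]{Density of Resonances for Schottky Surfaces, Uniformly over Moduli Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of magnitude of the resonance counting function for every non-elementary Schottky surface and every radius $r\ge1$. It lies between two absolute multiples of $(V+L)r^2+Sr$, where $V$ and $L$ are the area and the boundary length of the convex core and $S$ measures the length of its collars. We also prove a Weyl law with a uniform remainder, and bounds for the number of resonances in boxes whose constants depend only on a lower bound for the systole. Pohl and Soares had obtained estimates for disks and boxes along the finite covers of one fixed surface, with unspecified constants depending on that surface. Our tools are a functional equation for the Selberg zeta function in terms of Dirichlet-to-Neumann operators, and transfer operators that are built without Schottky disks.
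\end{abstract}
\maketitle

\section{Introduction and statement of main results}

On a hyperbolic surface of infinite area the Laplacian has only finitely many eigenvalues, and the resonances take over their role. In this article we ask which geometric quantities control the number of resonances when the surface is allowed to vary freely, topology included.

By a \emph{Schottky surface} we mean a connected, orientable, convex cocompact hyperbolic surface $X=\Gamma\backslash\hh$ of infinite area, which we always assume to be non-elementary. The resolvent $R_X(s)=(\Delta_X-s(1-s))^{-1}$ continues meromorphically from $\Rea s>1$ to $\CC$. Its poles, with multiplicities, form the set $\mc R(X)$ of resonances. We study
\begin{align*}
N_X(r)&=\#\{s\in\mc R(X): |s|\le r\},\\
M_X(\sigma,T)&=\#\{s\in\mc R(X):\Rea s\ge\sigma,\ |\Ima s-T|\le1\}.
\end{align*}
Let $K$ be the convex core of $X$. We write $V$ for its area, which is the $0$-volume of $X$, and $L$ for the length of its boundary. Further, $\delta$ is the dimension of the limit set and $\ell_0$ is the length of a shortest closed geodesic.

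For a fixed surface, Guillop\'e and Zworski \cite{GZ1,GZ2} proved that $N_X(r)\asymp r^2$ as $r\to\infty$. Borthwick \cite{Bo12} showed that
\[
N_X(r)\le \exp(1)\Big(\frac V{2\pi}+\frac L4\Big)r^2+o(r^2),
\]
and gave a lower bound with constant $c_kV(1+L/V)^{-2/k}$ for any $k\in\N$. These are statements about radii beyond a threshold that depends on $X$. Pohl and Soares \cite[Theorem~1.1]{PS}, extending work of Jakobson and Naud \cite{JN} on congruence covers, obtained uniformity along covers. They proved that every cover $\widetilde X$ of $X$ of finite degree $d$ satisfies
\begin{equation}\label{PS1}
C_2\,d\,r^2\le N_{\widetilde X}(r)\le C_1\,d\,r^2\qquad(r\ge r_0),
\end{equation}
where $C_1$, $C_2$ and $r_0$ depend on $X$ in an unspecified way.

Our first main result dispenses with the base surface and with the threshold. One more invariant is needed. Let $\mc G$ be the set of unoriented primitive closed geodesics of $X$, and put
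\[
S=\sum_{\gamma\in\mc G,\ \gamma\subset\partial K}\log^+\frac1{\ell(\gamma)}
+2\sum_{\gamma\in\mc G,\ \gamma\not\subset\partial K}\log^+\frac1{\ell(\gamma)} .
\]
Up to $O(V)$, this is the total length of the collars of short geodesics inside $K$. Set
\[
W(r)=(V+L)r^2+Sr,\qquad E(r)=Lr^2+Vr\log(2r)+S.
\]

\begin{thm}\label{thm:count}
There are absolute constants $c,C>0$ such that for every Schottky surface $X$ and every $r\ge1$,
\[
c\,\big((V+L)r^2+Sr\big)\le N_X(r)\le C\,\big((V+L)r^2+Sr\big).
\]
\end{thm}

When the boundary contributes little to $W(r)$, we obtain an asymptotic formula.

\begin{thm}\label{thm:weyl}
For every Schottky surface $X$ and every $r\ge1$,
\[
N_X(r)=\frac V{2\pi}r^2+\frac{2S}{\pi}r+O\big(\sqrt{E(r)W(r)}\big),
\]
with an absolute implied constant.
\end{thm}

Some comments are in order.
\begin{itemize}
\item In a cover of degree $d$, the quantities $V$ and $L$ are multiplied by $d$, and $S$ by at most $d$. Hence \eqref{PS1} holds with
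\[
r_0=1,\qquad C_2=c(V+L),\qquad C_1=C(V+L+S).
\]
This answers the question, raised in \cite{PS}, of the geometric content of these constants, up to absolute factors.
\item Along any sequence of pairs $(X,r)$ with $r\to\infty$ and $L/V\to0$, Theorem~\ref{thm:weyl} gives
\[
N_X(r)\sim\frac V{2\pi}r^2+\frac{2S}\pi r .
\]
No relation between $r$ and the geometry is required. In particular, for $L\le V$ and suitable $r_0$, both constants in \eqref{PS1} can be taken to be $\frac V{2\pi}\big(1+O(\sqrt{L/V})\big)$.
\item Degenerating families of fixed topological type have been studied in bounded regions of the $s$-plane, see \cite{Weich,LMPT}. The term in $S$ is the analogue of the accumulation of eigenvalues on pinched closed surfaces \cite{JZ}.
\item We do not prove that $N_X(r)/r^2$ converges for a fixed surface. Also, the constant $c$ comes from a compactness argument and is not effective.
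\end{itemize}

We turn to boxes. Guillop\'e, Lin and Zworski \cite{GLZ} proved $M_X(\sigma,T)=O(\langle T\rangle^\delta)$, where $\langle T\rangle=\sqrt{1+T^2}$. For $\sigma>\delta/2$, power savings were found by Naud \cite{Naud}, and Dyatlov \cite{Dy} obtained the exponent $2(\delta-\sigma)+\eps$. Along the finite covers of $X$, \cite[Theorem~1.2]{PS} gives
\begin{equation}\label{PS2}
M_{\widetilde X}(\sigma,T)\le C\,V(\widetilde X)\,e^{-\tau_1(\sigma)\ell_0(\widetilde X)}\langle T\rangle^{\delta-\tau_2(\sigma)}\qquad(\sigma>\delta/2).
\end{equation}
Here $C$ and the functions $\tau_1,\tau_2$, which are positive on $(\delta/2,\delta]$, depend on $X$. Our second main result removes the base surface from this estimate as well.

\begin{thm}\label{thm:box}
For every $\eps>0$ there is $C_\eps>0$ with the following property. Let $X$ be a Schottky surface with $\ell_0\ge\eps$. Let $\delta/2\le\sigma\le\delta$ and $T\in\RR$, and put $\Theta=1+\ell_0+\log\langle T\rangle$. Then
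\begin{enumerate}[\rm (i)]
\item $M_X(\sigma,T)\le C_\eps(V+L)\,\Theta\,\langle T\rangle^{2(\delta-\sigma)}$,
\item $M_X(\sigma,T)\le C_\eps(V+L)\,\Theta^2\,e^{-(\sigma-\delta/2)\ell_0}\langle T\rangle^{2(\delta-\sigma)+\max(0,1/2-\delta)}$.
\end{enumerate}
If $X$ ranges over the finite covers of a fixed surface $X_0$, then {\rm (ii)} holds without the term $\max(0,1/2-\delta)$, with a constant depending only on $X_0$.
\end{thm}

Thus any $\tau_1<\sigma-\delta/2$ and $\tau_2<2\sigma-\delta$ are admissible in \eqref{PS2}. For arbitrary surfaces with $\ell_0\ge\eps$, put $\kappa=\sigma-\delta/2$. A weighted geometric mean of (i) and (ii) gives
\[
M_X(\sigma,T)\le C_\eps(V+L)\,\Theta^2e^{-2\kappa^2\ell_0}\langle T\rangle^{\delta-\kappa}.
\]
For a single surface and $T\to\infty$, exponents smaller than Dyatlov's are now known \cite{Cun,So}. We do not improve on those. The content of Theorem~\ref{thm:box} lies in its dependence on the surface.

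The proofs of Theorems~\ref{thm:count} and~\ref{thm:weyl} rest on a functional equation for the Selberg zeta function $Z_X$. Let $\ell_1,\dots,\ell_b$ be the lengths of the components of $\partial K$, let $n=V/2\pi=-\chi(X)$, and put
\[
Z_\ell(s)=\prod_{k\ge0}\big(1-e^{-(s+k)\ell}\big)^2,\qquad
\Xi(s)=\exp\int_{1/2}^s\pi(2w-1)\cot(\pi w)\,dw .
\]

\begin{prop}\label{prop:FE}
For $\Rea s>1$ we have
\[
Z_X(1-s)=\pm Z_X(s)\,\Xi(s)^n\,e^{L(s-1/2)^2/2}\,D(s)\prod_{j=1}^b\frac{Z_{\ell_j}(1/2)}{Z_{\ell_j}(s)} .
\]
The function $D$ is holomorphic, $D(k+\frac12)=1$ for all $k\in\N$, and
\[
\log|D(s)|\le C\big(L|s|^2+V|s|\big)
\]
with an absolute constant $C$.
\end{prop}

It is known that $Z_X(1-s)/Z_X(s)$ is essentially a relative scattering determinant \cite{GZ2,BJP,Bo16}, and Borthwick's upper bound comes from estimating that determinant. We need absolute constants and the exact values at half-integers, so we give a direct derivation. It follows the gluing method of Burghelea, Friedlander and Kappeler \cite{BFK}; see also \cite{GG}.

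Theorem~\ref{thm:box} is proved with the Hilbert--Schmidt method of \cite{GLZ,Naud,JN,PS}, with branches grouped by size as in \cite{DZ,MN}. Schottky disks cannot be chosen with uniform geometry. We replace them by a system of overlapping disks of bounded complexity, and we weight the Hilbert space with the Patterson--Sullivan measure.

Section~\ref{sec:pre} collects background material. Sections~\ref{sec:FE}, \ref{sec:weyl}, \ref{sec:count} and~\ref{sec:box} contain the proofs of Proposition~\ref{prop:FE} and of Theorems~\ref{thm:weyl}, \ref{thm:count} and~\ref{thm:box}, in this order.

\section{Preliminaries and Notation}\label{sec:pre}

Implied constants are absolute unless we say otherwise. We refer to \cite{Bo16} for the standard facts in this section.

\subsection{Convex cores}
The double of $K$ is a closed hyperbolic surface of genus $n+1$. By \cite[Theorems~4.1.1 and~4.1.6, Lemma~6.6.4]{Buser},
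\begin{equation}\label{buser}
b\le 3n,\qquad \#\{\gamma\in\mc G:\ell(\gamma)\le t\}\ll Ve^t\quad(t\ge0).
\end{equation}
The $A$-neighborhood of $K$ has area $V+L\sinh A$. The collar of a geodesic of length $\ell\le1$ is covered by $O(1+\log(1/\ell))$ unit balls. Consequently,
\begin{equation}\label{cover}
\text{$K$ is covered by $O(V+L+S)$ balls of radius $1$.}
\end{equation}

\subsection{Resonances and the Selberg zeta function}
We have $0<\delta<1$, and $\delta$ is a resonance. No resonance has real part larger than $\delta$, and those with $\Rea s>1/2$ are real. The spectrum of $\Delta_X$ begins at $\delta_*(1-\delta_*)$, where $\delta_*=\max(\delta,1/2)$.

The product $Z_X(s)=\prod_{\gamma\in\mc G}Z_{\ell(\gamma)}(s)$ converges for $\Rea s>\delta$ and extends to an entire function of finite order \cite{GLZ}. By \cite{PP,BJP}, its zeros are the resonances, with multiplicities, together with \emph{topological zeros} of order $(2k+1)n$ at $s=-k$ for $k\in\N_0$.

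\begin{lem}\label{lem:cyl}
For $\ell>0$ and $\Rea s\ge1/2$,
\[
\frac{Z_\ell'}{Z_\ell}(s)=2\log^+\frac1\ell+O\big(\log(2+|s|)\big).
\]
\end{lem}

\begin{proof}
At $s=1$ the left side is $2\sum_{k\ge1}\ell/(e^{k\ell}-1)=2\log^+(1/\ell)+O(1)$. Moreover,
\begin{equation}\label{Fl}
F_\ell(s):=-(\log Z_\ell)''(s)=\sum_{k\ge0}\frac{\ell^2}{2\sinh^2((s+k)\ell/2)}
\end{equation}
is bounded in modulus by $2\sum_k(\Rea s+k)^{-2}\ll1/\Rea s$. Integrate along the polygon with vertices $1$, $|s|$, $|s|+i\Ima s$, $s$.
\end{proof}

The function $\Xi$ is meromorphic. It satisfies $\Xi(s)\Xi(1-s)=1$, and $|\Xi|=1$ on $\Rea s=1/2$. In $\Rea s\ge1/2$ it is holomorphic, and its zeros are the points $k+1$, $k\in\N_0$, with order $2k+1$. From its logarithmic derivative we see that $\Xi(s+1)/\Xi(s)$ is a constant multiple of $\sin^2\pi s$, and that
\begin{equation}\label{Xi1}
\log|\Xi(s)|=O(|\Ima s|)\qquad(\tfrac12\le\Rea s\le\tfrac32,\ |\Ima s|\ge1).
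\end{equation}
Hence
\begin{equation}\label{Xi2}
\log|\Xi(s)|\le C|s|^2\quad(\Rea s\ge\tfrac12),\qquad \log|\Xi(k+\tfrac12)|=O(k)\quad(k\in\N).
\end{equation}

\subsection{Some facts from analysis}\label{sec:facts}
Let $(u_j)$ be subharmonic functions on $\CC$ that are locally uniformly bounded above and are bounded below at one point. Then a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $u$, and along it $\limsup u_j(z_j)\le u(z)$ whenever $z_j\to z$ \cite[Theorem~4.1.9]{Ho}.

For a Hilbert--Schmidt operator $A$ with eigenvalues $\lambda_i$, let $\det_2(1-A)=\prod_i(1-\lambda_i)e^{\lambda_i}$. Weyl's inequality $\sum|\lambda_i|^2\le\|A\|_\HS^2$ gives
\begin{equation}\label{det2}
\begin{aligned}
\log|{\det}_2(1-A)|&\le\tfrac12\|A\|_\HS^2,\\
\log|{\det}_2(1-A)|&\ge-\|A\|_\HS^2\quad\text{if all }|\lambda_i|\le\tfrac12 .
\end{aligned}
\end{equation}

Let $A_s$ be a holomorphic family of such operators on $\mc H$, and let $\det_2(1-A_s)$ vanish to finite order $m$ at $s_0$. Put $\CC_j=\CC[s]/(s-s_0)^j$. Consider the continuous linear maps $\nu\colon\mc H\to\CC_j$ with $\nu\circ(1-A_s)=0$, where holomorphic functions of $s$ are reduced modulo $(s-s_0)^j$. By the local normal form of Gohberg and Sigal \cite{GS}, these maps form a space of dimension at most $m$, with equality if $j\ge m$.

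\section{Proof of Proposition~\ref{prop:FE}}\label{sec:FE}

\subsection{Dirichlet-to-Neumann operators}
Let $\Rea s>1$. The resolvent kernel of $\hh$ at distance $\varrho$ is
\[
G_s=\frac1{2\pi}\int_\varrho^\infty\frac{e^{-(s-1/2)t}\,dt}{\sqrt{2\cosh t-2\cosh\varrho}} .
\]
Thus $|G_s|\le G_1$. On the diagonal, $G_s-G_2=(\psi(2)-\psi(s))/2\pi$, where $\psi$ is the digamma function.

For a function $f$ on $\partial K$, let $P_sf\in H^1(X)$ be the solution of $(\Delta_X-s(1-s))u=0$ off $\partial K$ with $u|_{\partial K}=f$. Then
\[
(\Delta_X-s(1-s))P_sf=(\mc N_sf)\,\delta_{\partial K},\qquad \mc N_s=\Lambda_s+\lambda_s,
\]
where $\Lambda_s$ and $\lambda_s$ are the Dirichlet-to-Neumann operators of $K$ and of the funnels. The operator $\mc N_s$ is elliptic of order one. Its inverse has as its kernel the restriction of the kernel of $R_X(s)$ to $\partial K\times\partial K$. The family $\Lambda_s$ is meromorphic on $\CC$ with poles of finite rank, it satisfies $\Lambda_{1-s}=\Lambda_s$, and $\Lambda_s-\Lambda_2$ has order $-1$.

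A funnel carries the metric $d\varrho^2+\cosh^2\!\varrho\,dx^2$ with $\varrho\ge0$ and $x\in\RR/\ell_j\Z$. The decaying solution of frequency $\xi\in2\pi\Z/\ell_j$ is
\[
e^{i\xi x}(\cosh\varrho)^{-s}\,{}_2F_1\big(\tfrac{s+i\xi}2,\tfrac{s-i\xi}2;s+\tfrac12;\cosh^{-2}\varrho\big).
\]
Gauss's connection formula at $\varrho=0$ shows that $\lambda_s$ is the Fourier multiplier
\[
\lambda_s(\xi)=2\,\frac{\Gamma(\frac{s+1+i\xi}2)\Gamma(\frac{s+1-i\xi}2)}{\Gamma(\frac{s+i\xi}2)\Gamma(\frac{s-i\xi}2)} .
\]
By Stirling's formula, $|\lambda_s(\xi)|\ll|s|+|\xi|$ for $\Rea s\ge1$. Also $\lambda_s(\xi)=|\xi|+O(1/|\xi|)$ as $|\xi|\to\infty$, locally uniformly in $s\in\CC$. The reflection formula gives
\begin{equation}\label{refl}
\lambda_{1-s}=\lambda_s\frac{1+m_s}{1-m_s},\qquad m_s(\xi):=\frac{\cos\pi s}{\cosh\pi\xi}.
\end{equation}
It follows that
\[
\mc D(s)=\det(\mc N_2^{-1}\mc N_s),\qquad \mc D_0(s)=\det(\lambda_2^{-1}\lambda_s)
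\]
are well-defined Fredholm determinants on $L^2(\partial K)$, meromorphic on $\CC$.

\subsection{The function $D$}
Lift to the convex hull $\widetilde K\subset\hh$ of the limit set. Then
\[
\mc N_s^{-1}f(p)=\sum_\beta\int_\beta G_s(p,q)f(q)\,dq,
\]
where $\beta$ runs over the geodesics bounding $\widetilde K$. The geodesic through $p$ contributes $(2\lambda_s)^{-1}f$, since this is the answer on a hyperbolic cylinder. We write
\[
\mc N_s^{-1}=(2\lambda_s)^{-1}+B_s .
\]
The integral $\int_\beta G_1(p,q)\,dq$ equals one quarter of the angle under which $\beta$ is seen from $p$. Indeed, on either side of $\beta$ both are harmonic functions of the distance to $\beta$, both vanish at infinity, and both equal $1/(2\lambda_1(0))=\pi/4$ on $\beta$. For $p\in\partial\widetilde K$, the angles belonging to the geodesics not containing $p$ add up to at most $\pi$. The kernel of $B_s$ is symmetric, so Schur's test gives $\|B_s\|\le\pi/4$.

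Define
\[
D(s)=\det(1+2B_s\lambda_sm_s),\qquad\Rea s>1.
\]
Then $D(k+\frac12)=1$, because $m_{k+1/2}=0$. We have $\frac\pi2|\lambda_s(\xi)m_s(\xi)|\le e^{C|s|-|\xi|}$. Weyl's inequality and \eqref{buser} therefore give
\[
\log|D(s)|\le\sum_{j=1}^b\sum_{\xi\in2\pi\Z/\ell_j}\log\big(1+e^{C|s|-|\xi|}\big)\ll L|s|^2+V|s| .
\]
By \eqref{refl},
\[
\mc N_s^{-1}\mc N_{1-s}=1+\mc N_s^{-1}(\lambda_{1-s}-\lambda_s)=(1+2B_s\lambda_sm_s)(1-m_s)^{-1}.
\]
Hence
\begin{equation}\label{quot}
\frac{\mc D(1-s)}{\mc D(s)}=\frac{D(s)}{\det(1-m_s)},\qquad
\frac{\mc D_0(1-s)}{\mc D_0(s)}=\frac{\det(1+m_s)}{\det(1-m_s)} .
\end{equation}

\subsection{The gluing formula}
For $\Rea s>1$, Selberg's unfolding gives
\[
\frac{Z_X'}{Z_X}(s)=(2s-1)\int_X(R_X(s)-G_s)(z,z)\,dz .
\]
Let $R^D(s)$ be the resolvent with Dirichlet conditions on $\partial K$, and let $P_s^t$ be the transpose of $P_s$. Green's formula yields
\[
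R_X(s)=R^D(s)+P_s\mc N_s^{-1}P_s^t,\qquad \partial_s\mc N_s=(2s-1)P_s^tP_s .
\]
The operator $P_s$ is bounded from $H^{-1/2}(\partial K)$ to $L^2(X)$. So $P_s\mc N_s^{-1}P_s^t$ factors through the inclusion $H^{3/2}(\partial K)\to H^{-1/2}(\partial K)$ and is of trace class. Its kernel is continuous off $\partial K$, and its trace is the integral over the diagonal. Since $\Tr(\mc N_s^{-1}\partial_s\mc N_s)=\mc D'/\mc D$, we obtain
\begin{equation}\label{glue}
\frac{Z_X'}{Z_X}(s)=\frac{\mc D'}{\mc D}(s)+(2s-1)I(s)+\sum_jf_{\ell_j}(s).
\end{equation}
Here $I(s)=\int_K(R^D(s)-G_s)(z,z)\,dz$, and $f_\ell(s)$ is $2s-1$ times the same integral over a funnel with boundary length $\ell$.

The same computation applies to a cylinder cut along its closed geodesic, where $\mc N_s=2\lambda_s$. Summing over the cylinders of lengths $\ell_1,\dots,\ell_b$ gives
\[
\sum_j\frac{Z_{\ell_j}'}{Z_{\ell_j}}=\frac{\mc D_0'}{\mc D_0}+2\sum_jf_{\ell_j}.
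\]
Further, $I(s)-I(2)=\Tr_{L^2(K)}\big(R^D(s)-R^D(2)\big)+\frac V{2\pi}(\psi(s)-\psi(2))$. Hence $I=n\psi+h$, where $h$ is meromorphic and $h(1-s)=h(s)$.

By \eqref{glue}, the meromorphic function $\Phi=Z_X^2\mc D_0/(\mc D^2\prod_jZ_{\ell_j})$ satisfies $\Phi'/\Phi=2(2s-1)(n\psi+h)$. Since $\psi(1-s)-\psi(s)=\pi\cot\pi s$, it follows that
\[
\Phi(1-s)/\Phi(s)=c_0\,\Xi(s)^{2n}
\]
for a constant $c_0$. Replacing $s$ by $1-s$ shows that $c_0^2=1$. With \eqref{quot} this reads
\begin{equation}\label{square}
\frac{Z_X(1-s)^2}{Z_X(s)^2}=c_0\,\frac{\Xi(s)^{2n}D(s)^2}{\det(1-m_s^2)}\prod_j\frac{Z_{\ell_j}(1-s)}{Z_{\ell_j}(s)} .
\end{equation}

Finally we use the following form of Jacobi's identity:
\[
\prod_{\xi\in2\pi\Z/\ell}\big(1-m_s(\xi)^2\big)=e^{-\ell(s-1/2)^2}\,\frac{Z_\ell(s)Z_\ell(1-s)}{Z_\ell(1/2)^2}.
\]
To see it, note that both sides are entire of finite order and have double zeros exactly on $\Z+2\pi i\Z/\ell$. Both are invariant under $s\mapsto s+1$ and $s\mapsto1-s$, and both equal $1$ at $s=1/2$. Insert this into \eqref{square} and take square roots. The resulting constant has modulus one, and it is real because all factors are real for real $s$. This proves Proposition~\ref{prop:FE}.\qed

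\section{Proof of Theorem~\ref{thm:weyl}}\label{sec:weyl}

\subsection{Growth of the zeta function}
Let $S_0=\sum_{\gamma\in\mc G}\log^+(1/\ell(\gamma))$, and normalize
\[
\mc Z(s)=e^{-2S_0(s-3/2)}Z_X(s)/Z_X(\tfrac32).
\]
We use the variable $v=s-\frac12$ and set
\[
U(v)=\begin{cases}n\log|\Xi(\frac12-v)|+2S|\Rea v|,&\Rea v<0,\\0,&\Rea v\ge0,\end{cases}
\]
\[
g(v)=\log|\mc Z(\tfrac12+v)|-U(v).
\]
The zeros of $\Xi(\frac12-v)^n$ cancel the topological zeros. Also $(\Xi'/\Xi)(\frac12+iy)=2\pi y\tanh\pi y$. Therefore
\begin{equation}\label{riesz}
\frac1{2\pi}\Big(\frac{\partial^2}{\partial x^2}+\frac{\partial^2}{\partial y^2}\Big)g=\mu-\mu_0,\qquad v=x+iy .
\end{equation}
Here $\mu$ is the counting measure of $\mc R(X)-\frac12$, and $\mu_0$ is the measure $\frac1{2\pi}(Vy\tanh\pi y+2S)\,dy$ on the imaginary axis. In particular, $g$ is subharmonic on either side of this axis.

\begin{prop}\label{prop:growth}
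The following estimates hold with absolute constants.
\begin{enumerate}[\rm (a)]
\item $g(v)=O(V|v|\log(2|v|))$ for $\Rea v\ge1$.
\item $g(-k)=\frac L2k^2+O(Vk\log(2k))$ for $k\in\N$.
\item $g(v)\le CE(r)(1+|v|^2/r^2)$ for all $v\in\CC$ and $r\ge1$.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), apply Lemma~\ref{lem:cyl} to the $O(V)$ geodesics of length at most $1$. By \eqref{buser}, the remaining Euler factors contribute $O(V)$.

Let $\Rea v\ge1$ and $s=\frac12+v$. By Lemma~\ref{lem:cyl},
\[
\sum_j\log\Big|\frac{Z_{\ell_j}(1/2)}{Z_{\ell_j}(s)}\Big|=-2\Rea v\sum_j\log^+\frac1{\ell_j}+O(V|v|\log(2|v|)).
\]
The normalization adds $4S_0\Rea v$ to $\log|\mc Z(1-s)/\mc Z(s)|$. Since $4S_0-2\sum_j\log^+(1/\ell_j)=2S$, Proposition~\ref{prop:FE} and (a) give
\[
g(-v)=\tfrac L2\Rea(v^2)+\log|D(s)|+O(V|v|\log(2|v|)).
\]
This proves (b), and it proves (c) for $|\Rea v|\ge1$.

On the lines $\Rea v=\pm1$, the bound in (c) also holds for $\log|\mc Z(\frac12+v)|$, by \eqref{Xi2} and the recursion for $\Xi$, which give $U(v)\le C(V|v|+S)$ there. Apply the Phragm\'en--Lindel\"of principle to $\mc Z(\frac12+v)\exp(CE(r)v^2/r^2)$ in the strip $|\Rea v|\le1$. This gives (c) for $0\le\Rea v\le1$. For $-1\le\Rea v\le0$, repeat the argument with $\mc Z(\frac12+v)\Xi(\frac12-v)^{-n}e^{2Sv}$. This function is holomorphic there, has modulus $e^{g}$, and is of finite order by \eqref{Xi1}.
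\end{proof}

\subsection{Counting zeros}
What follows is a discrepancy argument of Erd\H os--Tur\'an type. Fix $r\ge1$ and write $E=E(r)$, $W=W(r)$. Note that $W/r\ll E\ll W$. We pass to the variable $z=v/r=x+iy$, keeping the names $g$, $\mu$, $\mu_0$. Then $N_X(r)=\mu(B)$, where $B$ is the closed unit disk centered at $-1/(2r)$. On $i[-3,3]$ the density of $\mu_0$ is $O(W)$, and
\[
\mu_0(i[-1,1])=\frac V{2\pi}r^2+\frac{2S}\pi r+O(V).
\]

By Proposition~\ref{prop:growth}, $CE-g$ is nonnegative for $|z|\le10$, and it is $O(E)$ at $\pm z_0$, where $z_0=\lceil4r\rceil/r\in[4,5]$. For $0<x\le3$, consider the rectangle $(x,6)+i(-4,4)$. Its harmonic measure with pole $z_0$ has density $\gg1$ on $x+i[-3,3]$. Since $CE-g$ is superharmonic there, and likewise on the reflected rectangle,
\[
\int_{-3}^3|g(x+iy)|\,dy\ll E\qquad(0<|x|\le3).
\]
By \eqref{riesz}, every smooth $\varphi$ supported in $[-\rho,\rho]+i[-3,3]$, with $\rho\le3$, satisfies
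\begin{equation}\label{test}
\Big|\int\varphi\,d(\mu-\mu_0)\Big|\ll E\rho\,\|\nabla^2\varphi\|_\infty .
\end{equation}
Taking $\rho=3$ and $\varphi\ge1_B$ gives
\begin{equation}\label{upper}
N_X(r)\ll W(r).
\end{equation}

Let $\eta=\sqrt{E/W}$. By \eqref{upper} we may assume that $\eta$ is smaller than a suitable absolute constant. Then $1/r\le\eta$, since $1/r\ll\eta^2$. For $\rho\le2$, apply \eqref{test} to a bump function that vanishes near the imaginary axis. This gives
\[
\mu(\{\rho/2\le|x|\le\rho,\ |y|\le1\})\ll E/\rho .
\]
Summing dyadically, we find $\mu(B\cap\{|x|\ge\eta\})\ll E/\eta$.

The set $B\cap\{|x|\le\eta\}$ lies between the rectangles
\[
[-\eta,\eta]+i[-1+2\eta,1-2\eta]\qquad\text{and}\qquad[-\eta,\eta]+i[-1,1].
\]
Approximate the first from inside and the second from outside by test functions with $\rho=2\eta$ and $\|\nabla^2\varphi\|_\infty\ll\eta^{-2}$. Then \eqref{test} gives
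\[
N_X(r)=\mu_0(i[-1,1])+O(\eta W+E/\eta).
\]
Since $\eta W=E/\eta=\sqrt{EW}\gg V$, this proves Theorem~\ref{thm:weyl}.\qed

\section{Proof of Theorem~\ref{thm:count}}\label{sec:count}

The upper bound is \eqref{upper}. Suppose that the lower bound fails. Then there are surfaces $X_j$ and radii $r_j\ge1$ with
\begin{equation}\label{few}
N_{X_j}(r_j)=o(W_j(r_j)),
\end{equation}
where the subscript $j$ refers to $X_j$. We pass to subsequences without comment, and we distinguish whether $r_j\to\infty$ or $r_j$ is bounded.

\subsection{Large radii}
Let $r_j\to\infty$. We may assume that $V_jr_j^2$, $L_jr_j^2$ and $S_jr_j$, divided by $W_j(r_j)$, converge to $\mathsf v$, $\mathsf l$ and $\mathsf s$. These limits are nonnegative and add up to $1$. Put
\[
u_j(z)=\frac{\log|\mc Z_j(\frac12+r_jz)|}{W_j(r_j)} .
\]
By Proposition~\ref{prop:growth} and \eqref{Xi2}, the $u_j$ are locally uniformly bounded above and tend to $0$ on $\Rea z>0$. Let $u$ be a subharmonic limit.

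By \eqref{few}, only the topological zeros contribute to the Riesz measure of $u$ in the open unit disk. There it equals $\frac{\mathsf v}\pi|x|\,dx$ on the negative real axis. So $u$ is harmonic on the slit disk. As it vanishes for $\Rea z>0$, it vanishes on the slit disk, and hence on the whole disk. Thus $\mathsf v=0$.

Let $k_j=\lfloor r_j/2\rfloor$. By Proposition~\ref{prop:growth}(b) and \eqref{Xi2},
\[
0=u(-\tfrac12)\ge\lim u_j(-k_j/r_j)=\frac{\mathsf l}8+\mathsf s .
\]
This contradicts $\mathsf v+\mathsf l+\mathsf s=1$.

\subsection{A lemma on closed geodesics}
For bounded radii we need to know that a positive density of short geodesics forces exponential growth. Write $W=W(1)=V+L+S$.

\begin{lem}\label{lem:exp}
For $c,R>0$ there are $c',A>0$ with the following property. Suppose that $W\ge A$ and that at least $cW$ elements of $\mc G$ have length at most $R$. Then, for each $m\in\N$, at least $c'W2^m/m^2$ elements of $\mc G$ have length at most $Am$.
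\end{lem}

\begin{proof}
Constants may depend on $c$ and $R$. Since $K$ is connected and convex, \eqref{cover} shows that a $\rho$-separated subset of $K$ has at most $1+CW/\rho$ points, for large $\rho$ and absolute $C$. So we may fix $\rho$ such that, for large $W$, the core is covered by at most $cW/2$ balls of radius $\rho$.

Choose a point $p_\alpha$ on each $\alpha\in\mc G$ of length at most $R$. Call $\alpha$ \emph{good} if $p_\alpha$ shares one of these balls with some $p_\beta$, $\beta\ne\alpha$. At least $cW/2$ geodesics are good. For good $\alpha$, a lift $\tilde p_\alpha$ is moved by at most $R+4\rho$ by two non-commuting elements of $\Gamma$. By the collar lemma, the injectivity radius at $p_\alpha$ is $\gg1$.

The two elements freely generate a discrete group. After moving $\tilde p_\alpha$ to a fixed point of $\hh$, such pairs form a compact set, by Chuckrow's theorem \cite{Ch}. For each pair, two suitable words generate a Schottky group, and the same words and disks nearby serve for all nearby pairs. By compactness, there are free generators $a,a'$ of a subgroup of $\Gamma$ that move $\tilde p_\alpha$ by $O(1)$, such that the axis of every positive word in $a,a'$ passes within $O(1)$ of $\tilde p_\alpha$.

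We obtain at least $cW2^{m-1}$ pairs $(\alpha,w)$, where $\alpha$ is good and $w$ is a positive word of length $m$. Each determines a primitive geodesic $\gamma\in\mc G$ of length $O(m)$. It passes near $p_\alpha$, so $\ell(\gamma)\gg1$.

It remains to see that each $\gamma$ arises $O(m^2)$ times. Fix a segment of length $\ell(\gamma)$ on a lift of $\gamma$. The pair $(\alpha,w)$ is determined by the signed number of times $w$ traverses $\gamma$, together with $\alpha$ and a lift of $p_\alpha$ within $O(1)$ of the segment. The signed number has $O(m)$ possible values. A unit ball contains only $O(1)$ such labelled lifts. Indeed, each supplies an element of $\Gamma$ representing $\alpha$ that moves the center by at most $R+2$, and the injectivity radius there is $\gg1$. So there are $O(m)$ choices for the lift.
\end{proof}

\subsection{Bounded radii}
If $r_j$ is bounded, we may take $r_j=1$. Write $W_j=W_j(1)$. Since $\delta$ is a resonance, \eqref{few} forces $W_j\to\infty$. We may assume that $n_j/W_j\to\kappa$, and that
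\[
u_j(s)=W_j^{-1}\log|\mc Z_j(s)|
\]
converges to a subharmonic function $u$. Here we use Proposition~\ref{prop:growth} and $u_j(\frac32)=0$. All resonances with $\Rea s>1/2$ lie in the unit disk. So by \eqref{few},
\begin{equation}\label{harm}
u(s)-\kappa\log|s|\quad\text{is harmonic on }\{|s|<1\}\cup\{\Rea s>1/2\}.
\end{equation}

By \eqref{buser}, we may assume that the measures $W_j^{-1}\sum_{\gamma\in\mc G_j}\delta_{\ell(\gamma)}$ converge vaguely to a measure $\pi_\infty$ on $[0,\infty)$. For real $\sigma>1$, the Euler product and \eqref{buser} give
\[
-u''(\sigma)=\int F_\ell(\sigma)\,d\pi_\infty(\ell),
\]
with $F_\ell$ as in \eqref{Fl} and $F_0(\sigma)=2\sum_k(\sigma+k)^{-2}$. Each $F_\ell$ is the Laplace transform of a positive measure, and $F_\ell(\sigma)\ge2\ell^2e^{-\sigma\ell}$. By \eqref{harm}, $u''$ is real analytic on $(0,\infty)$. Landau's theorem on Laplace transforms of positive measures then shows that
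\[
\int\ell^2e^{-\sigma\ell}\,d\pi_\infty(\ell)<\infty\qquad\text{for all }\sigma>0 .
\]
If $\pi_\infty\ne0$, Lemma~\ref{lem:exp} would give $\pi_\infty([0,Am])\ge c'2^m/m^2$ for all $m$. Hence $\pi_\infty=0$.

Now Lemma~\ref{lem:cyl} and \eqref{buser} show that $u_j\to0$ on $\Rea s\ge3/2$. By \eqref{harm} and unique continuation, $\kappa=0$ and $u(-\frac12)=0$. In particular $V_j=o(W_j)$. But Proposition~\ref{prop:growth}(b) with $k=1$ gives
\[
u(-\tfrac12)\ge\limsup\frac{L_j/2+2S_j+O(V_j)}{W_j}\ge\frac12 .
\]
This contradiction completes the proof of Theorem~\ref{thm:count}.\qed

\section{Proof of Theorem~\ref{thm:box}}\label{sec:box}

In this section $\ell_0\ge\eps$, and constants may depend on $\eps$. Let $\Lambda\subset\partial\hh$ be the limit set. Its complement $\Omega=\partial\hh\smallsetminus\Lambda$ is open and dense.

For $p\in\hh$ let $\theta_p$ be the visual angle on $\partial\hh$ seen from $p$. We also use it as a local holomorphic coordinate near $\partial\hh$. Put $J_{pq}=d\theta_p/d\theta_q$. Then
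\begin{equation}\label{J}
J_{pq}=\big(\cosh d(p,q)+\sinh d(p,q)\cos\vartheta\big)^{-1},
\end{equation}
where $\vartheta$ is the angle at $q$, measured from the direction opposite to $p$. We record one consequence. If $J_{pq}(\xi)\ll e^{-d(p,q)}$ at some $\xi\in\partial\hh$, then $\log J_{pq}$ is holomorphic with bounded derivative on a disk of radius $\gg1$ around $\xi$, in the coordinate $\theta_q$.

Let $\mc P\subset\hh$ be the preimage of a maximal $1$-separated subset of $X$. Every point of $\hh$ is within distance $1$ of $\mc P$, and each unit ball contains $O(1)$ points of $\mc P$. The group $\Gamma$ acts freely on $\mc P$, so all choices below can be made equivariantly.

\subsection{A Markov structure of bounded complexity}

\begin{lem}\label{lem:marks}
There are equivariant sets $Y_p\subset\Omega$, $p\in\mc P$, of cardinality $O(1)$, with the following properties.
\begin{enumerate}[\rm (a)]
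\item $Y_p$ meets every arc of $\theta_p$-length $1/100$.
\item If $\xi\in Y_p$, then each point of the ray $[p,\xi)$ is within $O(1)$ of some $q\in\mc P$ with $\xi\in Y_q$.
\end{enumerate}
\end{lem}

\begin{proof}
For each $p$ fix $O(1)$ closed arcs of $\theta_p$-length $10^{-3}$, called cells, whose middle thirds cover $\partial\hh$. For cells $c$ at $p$ and $c'$ at $q$, write $(p,c)\to(q,c')$ if
\[
d(p,q)\le11,\qquad c'\subset c,\qquad J_{pq}\le1/3\ \text{ on }c'.
\]
Let $\xi$ lie in the middle third of $c$. Choose $q\in\mc P$ within $1$ of the point at distance $10$ on $[p,\xi)$, and a cell $c'$ at $q$ with $\xi$ in its middle third. Then $(p,c)\to(q,c')$ by \eqref{J}. Taking $\xi\in\Omega$ and iterating, we see that some chain of arrows leads from $(p,c)$ to a cell contained in $\Omega$.

Assign to $(p,c)$ one successor, namely the first step of a shortest such chain. If $c\subset\Omega$, any arrow will do. The resulting cells shrink to a point $\xi(p,c)\in c\cap\Omega$, which is the same for all members of the chain. Let $Y_p$ be the set of the points $\xi(p,c)$. Then (a) holds.

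The base points of a chain take steps of length at most $11$. At each step the Busemann function of $\xi(p,c)$ drops by at least $\log3$. So they form a quasi-geodesic that tends to $\xi(p,c)$, and (b) follows from the Morse lemma.
\end{proof}

Let $A$ be a large constant. A \emph{state} is a pair $a=(p_a,I_a)$ of the following kind. The point $p_a\in\mc P$ lies within distance $A$ of $\widetilde K$. The set $I_a$ is a closed arc that meets $\Lambda$ and has distinct endpoints in
\[
\bigcup_{q\in\mc P,\ d(q,p_a)\le A}Y_q .
\]
Modulo $\Gamma$ there are $O(V+L)$ states.

\begin{lem}\label{lem:refine}
If $A$ is large enough, there is $t_0$ such that the following holds. For $t\ge t_0$ and each state $a$ there is a set $\mc S_t(a)$ of $O(e^t)$ states, equivariant in $a$, such that:
\begin{enumerate}[\rm (a)]
\item the arcs $I_b$, $b\in\mc S_t(a)$, lie in $I_a$, have $\theta_{p_a}$-length at most $\frac25e^{-t}$, and partition $I_a\cap\Lambda$;
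\item for $b\in\mc S_t(a)$ and $\xi\in I_b$, the point $p_b$ is within distance $2$ of the point $\xi_t$ at distance $t$ on $[p_a,\xi)$.
\end{enumerate}
In particular, $J_{p_ap_b}\asymp e^{-t}$ on $I_b$.
\end{lem}

\begin{proof}
Divide $\partial\hh$ into arcs of $\theta_{p_a}$-length between $e^{-t}/10$ and $e^{-t}/5$. Take such an arc, with midpoint $\xi$, and a point $q\in\mc P$ within $1$ of $\xi_t$. The arc has $\theta_q$-length greater than $1/100$, so we can select a point of $Y_q$ in it.

The selected points cut $I_a$ into arcs of length at most $\frac25e^{-t}$. For each of these arcs $I_b$ that meets $\Lambda$, choose $\xi\in I_b\cap\Lambda$ and $p_b\in\mc P$ within $1$ of $\xi_t$. Directions $\xi,\xi'$ at angle at most $e^{-t}$ satisfy $d(\xi_t,\xi'_t)\le1/2$. This gives (b).

It remains to check that $b$ is a state. Rays with the same endpoint are asymptotic. So for $t\ge t_0(A)$, the point $p_b$ is within $2$ of $\widetilde K$. A selected endpoint of $I_b$ lies in some $Y_q$ with $d(q,p_b)\le3$. An endpoint $\xi'$ inherited from $I_a$ lies in some $Y_q$ with $d(q,p_a)\le A$. For $t\ge t_0(A)$, the point $\xi'_t$ is within $1$ of $[q,\xi')$. By Lemma~\ref{lem:marks}(b), $\xi'\in Y_{q'}$ for some $q'$ with $d(q',p_b)\le C$, where $C$ does not depend on $A$. Take $A\ge\max(C,3)$.
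\end{proof}

We also put $\mc S_0(a)=\{a\}$. Let $\nu_p$, $p\in\hh$, be the Patterson--Sullivan measures \cite{Su}. They are equivariant, have support $\Lambda$, and satisfy $d\nu_p=J_{pq}^\delta\,d\nu_q$. The function $h(a)=\nu_{p_a}(I_a)$ is positive and $\Gamma$-invariant. By Lemma~\ref{lem:refine},
\begin{equation}\label{PSsum}
\sum_{b\in\mc S_t(a)}h(b)\asymp e^{\delta t}h(a)\qquad(t=0\text{ or }t\ge t_0).
\end{equation}

\subsection{Transfer operators}
Let $\tau=\tau_0+\log\langle T\rangle$, where $\tau_0\ge t_0$ is a large constant. Let $t=0$ or $t_0\le t\le\ell_0/2-3$. We restrict $s$ to the region $|\Rea s|\le3$, $|\Ima s-T|\le3$.

A \emph{block} is a pair $x=(a,b)$ with $b\in\mc S_\tau(a)$. Its \emph{successors} are the blocks $y=(a',b')$ with $a'\in\mc S_t(b)$. There are $O(e^{\tau+t})$ of them, and their arcs $I_{b'}$ partition $I_b\cap\Lambda$.

Distinct successors of $x$ are inequivalent under $\Gamma$. Indeed, their points $p_{a'}$ are within $t+2$ of $p_b$. For $t>0$ we have $2t+4<\ell_0$, and for $t=0$ these points coincide with $p_b$.

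Let $\mathbb D_x$ be the disk of radius $2e^{-\tau}$, in the coordinate $\theta_{p_a}$, around a point of $I_b\cap\Lambda$. Let $\mc H_x$ be its Hardy space, normalized so that the constant $1$ has norm one. For a successor $y$, we have $J_{p_ap_{a'}}\asymp e^{-\tau-t}$ on $I_{a'}$. By the remark after \eqref{J}, on $\mathbb D_y$ we have
\[
|J_{p_ap_{a'}}|\asymp e^{-\tau-t},\qquad \arg J_{p_ap_{a'}}=O(e^{-\tau}).
\]
Hence, for large $\tau_0$, the disk $\mathbb D_y$ lies in the disk concentric with $\mathbb D_x$ of half the radius. Define
\[
\mc L_{xy}\colon\mc H_x\to\mc H_y,\qquad \mc L_{xy}f=J_{p_ap_{a'}}^s\,f\big|_{\mathbb D_y}.
\]
Testing on the orthonormal basis of monomials gives
\begin{equation}\label{entry}
\|\mc L_{xy}\|_\HS\ll e^{-(\tau+t)\Rea s},
\end{equation}
with a constant independent of $\tau_0$.

We identify $\mc H_x$ with $\mc H_{\gamma x}$ by means of $\gamma\in\Gamma$. On the finite sum $\mc H=\bigoplus_{x\bmod\Gamma}\mc H_x$ we define
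\[
\mc L_sf=\sum_{y\text{ successor of }x}\mc L_{xy}f\qquad(f\in\mc H_x).
\]
For $\Rea s=2$, the operator norm of $\mc L_s$ with respect to $\sum_x\|f_x\|$ is $O(e^{-\tau})$. We fix $\tau_0$ so that the spectral radius there is at most $1/2$. In particular, $\det_2(1-\mc L_s)$ does not vanish identically.

\begin{lem}\label{lem:zeros}
A zero $s_0$ of $Z_X$ of order $m$ is a zero of $\det_2(1-\mc L_s)$ of order at least $m$.
\end{lem}

\begin{proof}
Fix Schottky disks and generators $\gamma_i$ for $\Gamma$, in a coordinate $z$. No uniformity is needed here. The standard transfer operator
\[
\mc T_sf=\sum_i(\gamma_i')^s\,f\circ\gamma_i,
\]
where on each disk the sum runs over the admissible generators, acts on the Bergman space of the disks. It satisfies $\det(1-\mc T_s)=Z_X(s)$ \cite{GLZ}. By Section~\ref{sec:facts}, the $\CC_m$-valued functionals $\mathsf n$ with $\mathsf n\circ\mc T_s=\mathsf n$ form a space of dimension $m$.

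Each such $\mathsf n$ extends to all germs $f$ of holomorphic functions near $\Lambda$, by $\mathsf n(f)=\mathsf n(\mc T_s^Nf)$ with $N$ large. The extension satisfies
\[
\mathsf n(f)=\mathsf n\big((\gamma')^sf\circ\gamma\big)\qquad(\gamma\in\Gamma).
\]
For $\gamma=\gamma_i$ and $f$ supported in the disk into which $\gamma_i$ contracts, this is the identity $\mathsf n\circ\mc T_s=\mathsf n$. For $f$ supported off that disk, it follows by applying the same identity to $\gamma_i^{-1}$.

Put $\mathsf n_p(f)=\mathsf n((d\theta_p/dz)^sf)$. Then
\[
\mathsf n_p(f)=\mathsf n_q(J_{pq}^sf),\qquad \mathsf n_{\gamma p}(f)=\mathsf n_p(f\circ\gamma).
\]
For a block $x=(a,b)$, the endpoints of $I_b$ lie in $\Omega$. So $1_{I_b}$ extends to a locally constant function near $\Lambda$, and $\mathsf n_x(f)=\mathsf n_{p_a}(1_{I_b}f)$ is a continuous functional on $\mc H_x$. These functionals are $\Gamma$-invariant and satisfy $\mathsf n_x=\sum_y\mathsf n_y\circ\mc L_{xy}$. Together they annihilate $1-\mc L_s$.

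The map $\mathsf n\mapsto(\mathsf n_x)$ is injective. To see this, partition $\Lambda$ by arcs of blocks based at one point $p$, and pass to successors repeatedly. The disks shrink, so a given germ $f$ is holomorphic on all disks of a late generation. Then $\mathsf n_p(f)$ is a sum of values of the functionals $\mathsf n_y$. The lemma now follows from Section~\ref{sec:facts}.
\end{proof}

\subsection{Bounds on determinants}
For a positive $\Gamma$-invariant function $\omega$ on blocks, give $\mc H$ the norm $(\sum_x\omega(x)\|f_x\|^2)^{1/2}$. The choice of $\omega$ does not affect the determinant. Put $\eta=1/(\tau+t)$ and
\[
\mc Q=\{\sigma-\eta<\Rea s<3,\ |\Ima s-T|<3\}.
\]
The successors of a block lie in different orbits. So \eqref{entry} gives, for $s\in\mc Q$,
\[
\|\mc L_s\|_\HS^2\ll H:=e^{-2\sigma(\tau+t)}\sum_{x\bmod\Gamma}\ \sum_{y\text{ successor of }x}\frac{\omega(y)}{\omega(x)} .
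\]
By \eqref{det2}, $\log|\det_2(1-\mc L_s)|$ is at most $CH$ on $\mc Q$ and at least $-CH$ at $2+iT$. The Green function of $\mc Q$ with pole $2+iT$ is $\gg\eta$ on the box $[\sigma,1]+i[T-1,T+1]$. Jensen's formula and Lemma~\ref{lem:zeros} yield
\begin{equation}\label{jensen}
M_X(\sigma,T)\ll(\tau+t)\,H .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:box}}
For (i), take $t=0$ and $\omega(a,b)=h(a)h(b)$. The successors of $(a,b)$ are the blocks $(b,b')$. Two applications of \eqref{PSsum} give
\[
H=e^{-2\sigma\tau}\sum_{a\bmod\Gamma}\ \sum_{b\in\mc S_\tau(a)}\ \sum_{b'\in\mc S_\tau(b)}\frac{h(b')}{h(a)}\ll(V+L)\,e^{2(\delta-\sigma)\tau}.
\]
Together with \eqref{jensen}, this proves (i).

For (ii), take $t=\ell_0/2-3$ if this is at least $t_0$, and $t=0$ otherwise. Let $\omega(a,b)=h(b)$, and let $\mc B$ be the number of blocks modulo $\Gamma$. By \eqref{PSsum},
\begin{equation}\label{Hii}
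H\ll\mc B\,e^{(\delta-2\sigma)(\tau+t)}\ll\mc B\,\langle T\rangle^{\delta-2\sigma}e^{-(\sigma-\delta/2)\ell_0}.
\end{equation}

To bound $\mc B$, let $K'$ be the $(A+1)$-neighborhood of $K$, which has area $O(V+L)$. Let $\mc K$ be the operator on $L^2(X)$ that integrates the lift of a function over balls of radius $\tau+4$ in $\hh$. A pair $(p_a,p_b)$ carries $O(1)$ blocks, and $d(p_a,p_b)\le\tau+2$. Hence $\mc B\ll\langle\mc K1_{K'},1_{K'}\rangle$.

On the spectrum of $\Delta_X$, the spherical functions at distance $\varrho$ are bounded by $C(1+\varrho)e^{(\delta_*-1)\varrho}$. Therefore $\|\mc K\|\ll\tau e^{\delta_*\tau}$, and
\[
\mc B\ll(V+L)\,\tau\,e^{\delta_*\tau}.
\]
Since $\delta_*=\delta+\max(0,1/2-\delta)$, part (ii) follows from \eqref{jensen} and \eqref{Hii}.

Finally, let $X$ be a finite cover of $X_0$. Then $\ell_0\ge\ell_0(X_0)$, and $\widetilde K$ and $\delta$ are those of $X_0$. Apply the orbit counting bound of \cite{Su} to the fundamental group of $X_0$. It shows that the $(A+1)$-neighborhood of $\widetilde K$ meets any ball of radius $\tau+4$ centered in that neighborhood in a set of area $O_{X_0}(e^{\delta\tau})$. Thus $\mc B\ll_{X_0}(V+L)e^{\delta\tau}$, and the last assertion follows in the same way.\qed

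\end{document}
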